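\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\dt}{\partial_t}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lp}{\mathcal{U}}
\newcommand{\self}{\mathfrak{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ua}{u_{\mathrm{a}}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

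\title[Large solutions to KdV-type equations]{Large solutions to higher-order KdV-type equations: \\ non-unique self-similar asymptotics \\ and failure of defocusing scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35B40, 35C06}
\keywords{higher-order KdV-type equation, large data, critical nonlinearity, self-similar solution, scattering, non-uniqueness}

\begin{document}

\begin{abstract}
For small localized solutions of
\[
\dt u + \frac1m |\dx|^{m-1}\dx u = \pm \dx (u^p),
\]
the power $p=m$ is critical: larger powers scatter, and for $p=m$ the solution approaches a self-similar solution selected by its total mass.
We prove that this picture breaks down for large data when $m$ is a large odd integer.
It does so even for the defocusing sign, which admits neither blow-up nor solitary waves.
For $p=m$, a prescribed mass, which may be zero, is shared by Schwartz solutions with many different self-similar limits.
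For odd $p$ with $m<p\le(1+\delta)m$, there are Schwartz solutions that decay more slowly than linear waves and do not scatter in the critical space.
The profiles come from an explicit limit problem as $m\to\infty$.
They also give distinct solutions that start from the same Dirac mass, or from zero.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long-time behavior of large solutions to
\begin{equation}\label{eq}
\dt u + \frac1m |\dx|^{m-1}\dx u = \sigma\, \dx (u^p),
\end{equation}
where $u=u(t,x)$ is real, $m\ge3$ and $p\ge2$ are integers, and $\sigma=\pm1$.
The case $m=3$ is the generalized Korteweg-de Vries (KdV) equation, and $m=p=3$ is the modified KdV (mKdV) equation.
The flow preserves the total mass $\int u\,dx$, the $L^2$-norm, and the energy
\[
\int_\R \Big\{ \frac1{2m}\big||\dx|^{\frac{m-1}2}u\big|^2-\frac{\sigma}{p+1}u^{p+1}\Big\}dx .
\]
We call \eqref{eq} defocusing if $p$ is odd and $\sigma=-1$.
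In that case the energy is positive, and the Pohozaev identity excludes localized traveling waves.
The equation is invariant under
\begin{equation}\label{scaling}
u(t,x)\mapsto \lambda^\gamma u(\lambda^m t,\lambda x),\qquad \gamma:=\frac{m-1}{p-1},
\end{equation}
and the critical Sobolev space is $\dot H^{\frac12-\gamma}(\R)$.

For small localized data, the role of $p$ is well understood.
Sidi et al. \cite{SSS86} obtained scattering for large powers, and Kenig et al. \cite{KPV91} lowered the requirement to $p>\max(m+1,\frac m2+3)$.
When $m=3$, solutions scatter for $p>3$ \cite{HN98}, while a self-similar solution appears in the asymptotics for $p=3$ \cite{HN99,HG16,GPR16}.
Okamoto \cite{Oka18} showed that $p=m$ plays the same role for every $m\ge4$ (see also \cite{Wan20} for $m=5$).
His solutions decay at the linear rate $t^{-1/m}$.
Near the origin they approach the self-similar solution issued from $(\int u_0\,dx)\delta_0$, which vanishes when the mass is zero.
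Small self-similar solutions of related equations are constructed in \cite{CCV20,CPS25}.

For large data, solitary waves obstruct such results in the focusing case; see also \cite{BW99,Koc15,MS18} for self-similar and minimal non-scattering solutions with $m=3$.
In the defocusing case, the known results all suggest that the size of the data does not matter.
Deift and Zhou \cite{DZ93} described every Schwartz solution of the defocusing mKdV equation (see also \cite{CL22}).
Its self-similar part is determined by the mass alone \cite{BBDI09}, and the description persists under small perturbations of the equation \cite{CLT25}.
Tao's monotonicity formula \cite{Tao07} and its analogues have led to large data scattering for $L^2$-critical and supercritical powers when the order of the dispersion is at most three \cite{Dod17,FLPV18,KK19,CLS26}.
For the defocusing Schr\"odinger equation, the pseudo-conformal law forces the potential energy of every localized solution to decay at the linear rate throughout the $L^2$-subcritical range (see \cite{TY84}).

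It is therefore natural to ask whether the small data picture for $p\ge m$ remains valid for all localized solutions of the defocusing equation.
We show that the answer is negative.

The mechanism can be seen from the equation for self-similar solutions.
The function
\[
\self(t,x):=t^{-\frac\gamma m}Q(t^{-\frac1m}x)
\]
solves \eqref{eq} for $t>0$ if and only if
\begin{equation}\label{profile}
\Pc Q=\sigma m\,(Q^p)',\qquad \Pc:=|\dy|^{m-1}\dy-y\dy-\gamma .
\end{equation}
On the Fourier side, $\Pc$ is of first order, and its integrating factor contains $e^{i\xi^m/m}$.
As $m\to\infty$, this factor tends to $1$ for $0<\xi<1$ and oscillates rapidly for $\xi>1$.
Thus $Q$ is almost band-limited.
At the same time, $mQ^p$ is negligible where $|Q|<1$ and concentrates at the points $y_j$ where $|Q|$ reaches $1$.
For $p=m$ this leads to
\begin{equation}\label{heur}
Q(y)\approx B_0S(y)+\sum_{j=1}^nB_jS(y-y_j),\qquad S(y):=\frac{\sin y}{y}.
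\end{equation}
Small data produce only the first term.
The remaining terms interact through their oscillating tails, and they can be locked in place in many ways with the same total mass.

\subsection{Main result}

Throughout the paper, $m\ge22$ and $m\le p<2m-1$, so that $\frac12<\gamma\le1$.
A \emph{profile} is a real distributional solution $Q$ of \eqref{profile} such that $|Q(y)|\lesssim\lr y^{-1/3}$ and $\wh Q$ is bounded and continuous.
Its \emph{mass} is $\wh Q(0)$.
Let $\lp(t):=e^{-\frac tm|\dx|^{m-1}\dx}$.
A \emph{Schwartz solution} is a solution in $C^\infty(\R;\mathcal S(\R))$.

\begin{thm}\label{thm}
Let $\sigma=1$ or $\sigma=-1$.

{\rm(i)} Given $L>0$ and $N\in\N$, there exists $m_0$ with the following property.
Let $p=m\ge m_0$ be odd and let $|M|\le L$.
Then there are $N$ distinct nonzero profiles $Q$ of mass $M$, and for each of them a Schwartz solution $u$ of \eqref{eq} with $\int u\,dx=M$ and
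\begin{equation}\label{conv}
\big\|u(t)-t^{-\frac\gamma m}Q(t^{-\frac1m}x)\big\|_{L^\infty(\R)}\lesssim t^{-\frac12},\qquad t\ge1 .
\end{equation}

{\rm(ii)} There exist $\delta>0$ and $m_0$ with the following property.
Let $m\ge m_0$ and $p$ be odd with $m\le p\le(1+\delta)m$.
Then there is a Schwartz solution $u$ with $\int u\,dx=0$ that satisfies \eqref{conv} with a nonzero profile $Q$.
In particular,
\[
\lim_{t\to\infty}t^{\frac{m-1}{m(p-1)}}\|u(t)\|_{L^\infty}=\|Q\|_{L^\infty}>0,
\]
and $\lp(-t)u(t)$ has no limit in $\dot H^{\frac12-\gamma}(\R)$ as $t\to\infty$.
If $p>m$, then $\|\lp(-t)u(t)\|_{L^1}\gtrsim t^{\frac{1-\gamma}m}\to\infty$.
\end{thm}

By (i), the mass does not determine the asymptotics at the critical power, even when the mass is small or zero.
The powers $p>m$ in (ii) lie in the range where small solutions scatter by \cite{KPV91}.
Nevertheless, $u$ decays more slowly than $t^{-1/m}$, and $\lp(-t)u(t)$ is unbounded in the weighted space $L^2(\lr x^2dx)$.

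Theorem \ref{thm} is a consequence of two results.
The first one needs no assumption on parity.

\begin{thm}\label{thm:prof}
Given $L>0$ and $N\in\N$, there exist $m_0$ and $\delta>0$ such that the following holds for $\sigma=\pm1$ and all integers $m\ge m_0$.
Assume either that $p=m$ and $|M|\le L$, or that $m\le p\le(1+\delta)m$ and $M=0$.
Then there are at least $N$ distinct nonzero profiles of mass $M$.

The corresponding functions $\self$ belong to $C([0,\infty);H^s(\R))$ for every $s<-\frac12$, satisfy $\self^p\in L^1((0,T)\times\R)$ for every $T>0$, and solve \eqref{eq} with $\self(0)=M\delta_0$.
\end{thm}

The second one solves the final state problem near an arbitrary profile, with no smallness assumption.
By Lemma \ref{lem:G} below, every profile has a far field amplitude $W_Q\in\C$, defined by
\begin{equation}\label{WQ}
\wh Q(\xi)=W_Q\,\xi^{\gamma-1}e^{-i\xi^m/m}+O(\xi^{2-m}),\qquad \xi\to+\infty .
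\end{equation}
For $t,x>0$, we set
\[
\xi_{t,x}:=\Big(\frac xt\Big)^{\frac1{m-1}},\qquad
\phi(t,x):=\frac{m-1}m\,t\,\xi_{t,x}^m,\qquad
\theta:=\frac{m-2\gamma}{2(m-1)} .
\]

\begin{thm}\label{thm:final}
Let $m$ and $p$ be odd, and let $Q$ be a profile of mass $M$.
Let $W\in C^\infty((0,\infty))$ be equal to $W_Q\xi^{\gamma-1}$ for small $\xi$ and to zero for large $\xi$.
Then there is a Schwartz solution $u$ of \eqref{eq} with $\int u\,dx=M$ which satisfies \eqref{conv} and behaves as follows.
Here $t\ge1$, $y=t^{-1/m}x$, $K>0$ is arbitrary, and $z_*>0$ is a constant.

In the decaying region $y\le0$, we have $|u(t,x)|\lesssim_K t^{-\gamma/m}\lr y^{-K}$.

In the self-similar region $|x|\le z_*t$, we have $|u(t,x)-\self(t,x)|\lesssim_K t^{-K}$.

In the oscillatory region $y\ge1$, we have
\[
u(t,x)=\frac{2\Re\big\{W(\xi_{t,x})e^{i\phi(t,x)-i\pi/4}\big\}}{\sqrt{2\pi(m-1)\,t\,\xi_{t,x}^{m-2}}}+O\big(t^{-\frac\gamma m}y^{-\theta-1}\big).
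\]
\end{thm}

\begin{rmk}
With $M=0$, Theorem \ref{thm:prof} gives nonzero solutions of the defocusing equation with zero initial data.
They are limits of Schwartz solutions when $m$ and $p$ are odd.
Indeed, let $u_\lambda$ be the rescaling \eqref{scaling} of the solution in Theorem \ref{thm} (ii).
Then $u_\lambda(t)\to\self(t)$ uniformly in $x$ for each $t>0$ as $\lambda\to\infty$, although $\|u_\lambda(0)\|_{L^1}=\lambda^{\gamma-1}\|u(0)\|_{L^1}\to0$ if $p>m$.
Self-similar solutions were used to obtain non-uniqueness by Haraux and Weissler \cite{HW82} for the focusing heat equation, and were proposed for this purpose by Jia and \v Sver\'ak \cite{JS15} for the Navier-Stokes equations.
\end{rmk}

\begin{rmk}
We do not compute $m_0$ or $\delta$, and we make no claim about the stability of the profiles.
Our method gives no information for small $m$, such as the defocusing case $m=3<p<5$.
The parity assumption in Theorems \ref{thm} and \ref{thm:final} makes the equation local and excludes non-oscillating terms in the far field.
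\end{rmk}

\subsection{Outline of the proof}

In \S\ref{S:decay}, we invert $\Pc$ on the Fourier side, where the mKdV profiles were studied in \cite{CCV20}.
The point is to obtain bounds that are uniform in $m$, together with the limit of the inverse as $m\to\infty$.

In \S\ref{S:profiles}, we solve the finite-dimensional problem for the parameters in \eqref{heur}.
We start from explicit solutions and attach distant translates of $S$ one at a time.
Schauder's theorem then turns each nondegenerate solution of this problem into a profile.
Concentration of a large power at maximum points is familiar from elliptic equations \cite{RW94}; here it is combined with the limit of large dispersion order.

A self-similar solution has an oscillating tail which is not square integrable, and this tail has to be removed.
Since $Q$ is large, the energy estimate near $\self$ loses a large power of $t$.
In \S\ref{S:approx}, we therefore cut off the tail with an error that is smaller than every power of $t$.
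In \S\ref{S:energy}, we correct this error by solving the equation backward from large times, as in \cite{Mar05,Cot06}.
The theorems are proved in \S\ref{S:proof}.

\subsection{Notation}

We write $\lr y:=(1+y^2)^{1/2}$ and $\wh f(\xi):=\int e^{-iy\xi}f(y)\,dy$.
For a real measure $\mu$, we set $\|\mu\|:=\int\lr y\,d|\mu|$, so that $|\wh\mu|+|\wh\mu'|\le2\|\mu\|$.
The notation $X\lesssim Y$ means $X\le CY$.
In \S\ref{S:uniform} and \S\ref{S:profiles}, the constants do not depend on $m$ or $p$.
Elsewhere, $m$, $p$, $Q$, and $W$ are fixed, and the constants may depend on them.
A quantity is $O(t^{-\infty})$ if it is $O(t^{-K})$ for every $K$.

\section{Decay estimates}\label{S:decay}

\subsection{Estimates uniform in the order}\label{S:uniform}

Let $\|\mu\|<\infty$.
The equation $\Pc Q=-\mu'$ is equivalent to
\begin{equation}\label{ode}
\xi\wh Q'+\big(1-\gamma+i|\xi|^{m-1}\xi\big)\wh Q=-i\xi\wh\mu .
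\end{equation}
The continuous solutions of \eqref{ode} that correspond to real $Q$ are given by
\begin{equation}\label{F}
F(\xi):=e^{-i\xi^m/m}\xi^{\gamma-1}\Big(M-i\int_0^\xi\eta^{1-\gamma}e^{i\eta^m/m}\wh\mu(\eta)\,d\eta\Big),\qquad \xi>0,
\end{equation}
with $F(0)=M$ and $F(-\xi)=\ol{F(\xi)}$.
Here $M\in\R$ is arbitrary if $\gamma=1$, and $M=0$ if $\gamma<1$.
We keep this convention, and denote the inverse Fourier transform of $F$ by $\G(M,\mu)$.

The limit of $\G$ will be
\begin{align}
\G_\infty(M,\mu)(y)&:=\frac1\pi\Re\int_0^1e^{iy\xi}\Big(M-i\int_0^\xi\wh\mu(\eta)\,d\eta\Big)d\xi\notag\\
&\phantom{:}=\frac M\pi S(y)+\frac1\pi\int_\R\frac{S(y-y')-S(y)}{y'}\,d\mu(y').\label{Ginf}
\end{align}
One integration by parts in $\xi$ gives
\begin{equation}\label{Ginfb}
|\dy^j\G_\infty(M,\mu)(y)|\lesssim\lr y^{-1}\Big(|M|+\sup_{[0,1]}|\wh\mu|\Big),\qquad 0\le j\le3 .
\end{equation}

\begin{lem}\label{lem:G}
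Set $\Lambda:=|M|+\|\mu\|$.
Then $\G(M,\mu)\in C^3(\R)$ and, for $0\le j\le3$,
\begin{align}
|\dy^j\G(M,\mu)(y)|&\lesssim\Lambda\lr y^{-\frac13},\label{Gb}\\
|\dy^j(\G-\G_\infty)(M,\mu)(y)|&\lesssim\Lambda\big(m^{-\frac12}+1-\gamma\big).\label{Gc}
\end{align}
Moreover, there exists $W_0\in\C$ with $|W_0|\lesssim\Lambda$ such that
\begin{equation}\label{Fhigh}
F(\xi)=W_0\xi^{\gamma-1}e^{-i\xi^m/m}+R(\xi),\qquad |R(\xi)|\lesssim\Lambda\xi^{2-m},\qquad \xi\ge1 .
\end{equation}
\end{lem}

\begin{proof}
We estimate $\frac1\pi\Re\int_0^\infty(i\xi)^je^{iy\xi}F(\xi)\,d\xi$.
The estimates below also show that this integral converges uniformly in $y$, and hence that it equals $\dy^j\G(M,\mu)$.

First, let $0\le\xi\le1$.
We have
\begin{equation}\label{Flow}
F(\xi)=Me^{-i\xi^m/m}-i\xi\int_0^1s^{1-\gamma}e^{-i(1-s^m)\xi^m/m}\wh\mu(s\xi)\,ds .
\end{equation}
Hence $|F|+|F'|\lesssim\Lambda$, and this range contributes $O(\Lambda\lr y^{-1})$.
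Since $\int_0^1(1-s^{1-\gamma})ds\le1-\gamma$, the contribution differs from $\dy^j\G_\infty(M,\mu)$ by $O(\Lambda(m^{-1}+1-\gamma))$.

Second, we prove \eqref{Fhigh}.
Put $b(\eta):=\eta^{2-\gamma-m}\wh\mu(\eta)$.
For $\xi\ge1$, integration by parts yields
\[
\Big|\int_\xi^\infty\eta^{1-\gamma}e^{i\eta^m/m}\wh\mu(\eta)\,d\eta\Big|
\le|b(\xi)|+\int_\xi^\infty|b'(\eta)|\,d\eta\lesssim\Lambda\xi^{3-\gamma-m}.
\]
The constant is uniform in $m$, because the factor $m+\gamma-2$ in $b'$ is cancelled by the integration.
Thus \eqref{Fhigh} holds with $W_0$ equal to the limit of the bracket in \eqref{F}.

Third, we treat $R$.
Its contribution is at most $\int_1^\infty\xi^3|R|\,d\xi\lesssim\Lambda/m$.
As $R$ solves \eqref{ode}, we also have $|R'|\lesssim\Lambda\xi$.
For $|y|\ge1$, we integrate by parts on $1\le\xi\le|y|^{1/10}$ and take absolute values for larger $\xi$.
This gives the bound
\[
\Lambda\big(|y|^{-\frac12}+|y|^{-\frac{m-6}{10}}\big)\lesssim\Lambda|y|^{-\frac12}.
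\]

It remains to estimate
\[
\int_1^\infty\xi^{j+\gamma-1}e^{i(y\xi-\xi^m/m)}d\xi .
\]
The amplitude is monotone and at most $\xi^3$, and the second derivative of the phase is $-(m-1)\xi^{m-2}$.
By van der Corput's lemma \cite[Chapter VIII]{Ste93} and $m\ge22$, the integral over any subinterval of $\{2^k\le\xi^{m-1}\le2^{k+1}\}$, $k\ge0$, is bounded by
\[
Cm^{-\frac12}\,2^{\frac{k}{m-1}(3-\frac{m-2}2)}\lesssim m^{-\frac12}2^{-\frac k3}.
\]
Summing over $k$, we get $O(m^{-1/2})$ for the whole integral and $O(\lr y^{-1/3})$ for the part $\xi^{m-1}\ge|y|/2$.
On the rest, the derivative of the phase is monotone and has modulus at least $|y|/2$.
That part is therefore $O(|y|^{-1+3/(m-1)})$.
\end{proof}

It follows that the profiles of mass $M$ are exactly the functions $Q=O(\lr y^{-1/3})$ with
\begin{equation}\label{fixed}
Q=\G(M,-\sigma mQ^p).
\end{equation}
They satisfy \eqref{WQ} and $|Q'|\lesssim\lr y^{-1/3}$.

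\subsection{Solutions without far field}

The next lemma will be used to compare a profile with its formal expansion.

\begin{lem}\label{lem:rapid}
Let $m$ be odd and $n\in\N$.
Let $d$ be a real tempered distribution such that $\wh d$ is continuous and $\wh d(\xi)=o(\xi^{\gamma-1})$ as $\xi\to+\infty$.
If $g:=\Pc d$ satisfies $|g|\lesssim\lr y^{-n-4}$, then $|d|+|d'|\lesssim\lr y^{-n}$.
\end{lem}

\begin{proof}
The function $\wh g$ has $n+2$ bounded continuous derivatives, and
\[
\xi\wh d\,'+(1-\gamma+i\xi^m)\wh d=\wh g .
\]
If $\gamma<1$, the continuity of $\wh d$ at the origin gives
\[
\wh d(\xi)=\int_0^1s^{-\gamma}e^{-i(1-s^m)\xi^m/m}\,\wh g(s\xi)\,ds,\qquad\xi\in\R .
\]
If $\gamma=1$, it forces $\wh g(0)=0$, and then $(e^{i\xi^m/m}\wh d\,)'=e^{i\xi^m/m}\wh g/\xi$ on $\R$.
In both cases, $\wh d\in C^{n+2}(\R)$.

For $\xi\ge1$, set $T[b](\xi):=\int_\xi^\infty b(\eta)e^{i(\eta^m-\xi^m)/m}d\eta$.
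For decaying $b$, integration by parts shows that
\[
T[\eta^{m-1}b]=ib+iT[b'],\qquad T[b]'=\xi^{m-1}T[(\eta^{1-m}b)'] .
\]
Suppose that $|b^{(j)}|\lesssim\eta^{-\lambda}$ for $j\le k$, where $\lambda>1$.
The second identity and induction on $k$ give $|T[b]^{(j)}|\lesssim\xi^{1-\lambda}$ for $j\le k$.
By the assumption at infinity,
\[
\wh d=-\xi^{\gamma-1}T[\eta^{-\gamma}\wh g]=-i\xi^{\gamma-1}\big(b+T[b']\big),\qquad b:=\eta^{1-\gamma-m}\wh g .
\]
Hence $|\wh d^{\,(j)}(\xi)|\lesssim\xi^{1-m}$ for $j\le n$.
Since $d$ is real, the same bound holds for $\xi\le-1$.
Thus the derivatives of $\wh d$ and $\xi\wh d$ of order at most $n$ are integrable.
\end{proof}

\section{Self-similar profiles}\label{S:profiles}

\subsection{The limit problem}

Fix $\sigma$ and the parity of $p$.
Given $M\in\R$, $n\ge0$, and $\bb=(B_j,y_j)_{j=1}^n\in\R^{2n}$, we set
\[
y_0:=0,\qquad B_0:=\frac M\pi-\sum_{j=1}^nB_j,\qquad q_\bb(y):=\sum_{j=0}^nB_jS(y-y_j).
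\]
By \eqref{Ginf},
\begin{equation}\label{qb}
q_\bb=\G_\infty(M,\mu_\bb),\qquad \mu_\bb:=\sum_{j=1}^n\pi y_jB_j\delta_{y_j}.
\end{equation}
Suppose that $y_0,\dots,y_n$ are distinct and $B_1,\dots,B_n$ are nonzero.
With $\eps_j:=\sgn B_j$, define
\[
\Theta(\bb):=\big(q_\bb(y_j)-\eps_j,\ q_\bb'(y_j)\big)_{j=1}^n,\qquad
\omega(\bb):=\sum_{j=0}^nB_je^{-iy_j}.
\]
We call $\bb$ a \emph{configuration of mass $M$ with $n$ contacts} if the following conditions hold.
\begin{enumerate}
\item[(C1)] $\Theta(\bb)=0$, $q_\bb''(y_j)\ne0$ for $1\le j\le n$, and $|q_\bb|<1$ outside $\{y_1,\dots,y_n\}$.
\item[(C2)] $\sgn y_j=-\sigma\eps_j^{p-1}$ for $1\le j\le n$.
\item[(C3)] The differential $D\Theta(\bb)$, taken with $M$ fixed, is invertible.
\item[(C4)] $\omega(\bb)\ne0$.
\end{enumerate}
The first two conditions are the formal limit of \eqref{fixed}.
The last one is needed only for the induction below.

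We use the following properties of $S(y)=\int_0^1\cos(y\xi)\,d\xi$.
On $[-1,1]$ we have $S>0$ and $S''<0$, while $|S|\le\sin1<1$ elsewhere.
Every derivative of $S$ is $O(\lr y^{-1})$, and $yS''+2S'+yS=0$.

\begin{lem}\label{lem:base}
There is a configuration of mass $M$ if $0<|M|<\pi$ or $M=2\pi$.
\end{lem}

\begin{proof}
If $0<|M|<\pi$, we take $n=0$.

Let $M=2\pi$.
Choose a critical point $y_1$ of $S$ with $s:=S(y_1)<0$, $\sgn y_1=-\sigma$, and $|y_1|$ large.
Set
\[
B_0=\frac1{1-s},\qquad B_1=\frac{1-2s}{1-s},
\]
so that $B_0+B_1=2$.
The function $q=B_0S+B_1S(\cdot-y_1)$ satisfies
\[
q(y_1)=1,\qquad q(0)=1+2s<1,\qquad q'(y_1)=q'(0)=0 .
\]
As $|y_1|\to\infty$, $q-S-S(\cdot-y_1)\to0$ in $W^{2,\infty}$.
Hence $q>0$ and $q''<0$ within distance $1$ of $0$ and of $y_1$, and $|q|<1$ elsewhere.
This proves (C1), and (C2) holds by the choice of $y_1$.
Next,
\[
\Theta(B_1,y_1)=\big((2-B_1)S(y_1)+B_1-1,\ (2-B_1)S'(y_1)\big).
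\]
Its differential is diagonal, with entries $1-s$ and $B_0S''(y_1)=-B_0s$.
This gives (C3).
Finally, (C4) follows from $B_1>B_0>0$.
\end{proof}

\begin{lem}\label{lem:add}
Let $\eps=\pm1$.
If there is a configuration of mass $M$ with $n$ contacts, then there is one of mass $M+\pi\eps$ with $n+1$ contacts.
\end{lem}

\begin{proof}
Let $\bb_*$ be the given configuration.
We look for a new contact $(B,Y)$ with $Y=2\pi k+\vartheta$, where $k$ is an integer of sign $-\sigma\eps^{p-1}$ and $|k|$ is large.
The function associated with $(\bb,B,Y)$ and the mass $M+\pi\eps$ is
\[
\wt q=q_\bb+(\eps-B)S+BS(\cdot-Y).
\]
We have to find a zero of the map
\[
(\bb,B,\vartheta)\mapsto\Big(\big(\wt q(y_j)-\eps_j,\ \wt q\,'(y_j)\big)_{j=1}^n,\ \ \wt q(Y)-\eps,\ \ 2\pi k\,\wt q\,'(Y)\Big).
\]
Recall that $S'(0)=0$ and $S'(y)=y^{-1}\cos y-y^{-2}\sin y$.
As $|k|\to\infty$, this map therefore converges locally in $C^1$ to
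\[
\Big(\Theta(\bb)+(\eps-B)\big(S(y_j),S'(y_j)\big)_{j=1}^n,\ \ B-\eps,\ \ \Re\big\{e^{i\vartheta}(\omega(\bb)+\eps-B)\big\}\Big).
\]
Choose $\vartheta_*$ so that $e^{i\vartheta_*}\omega(\bb_*)$ is purely imaginary.
Then $(\bb_*,\eps,\vartheta_*)$ is a zero of the limit map.
In the order $B,\bb,\vartheta$, the differential at this zero is block triangular, and it is invertible by (C3) and (C4).
By the inverse function theorem, the original map has nondegenerate zeros that converge to $(\bb_*,\eps,\vartheta_*)$ as $|k|\to\infty$.
These zeros satisfy (C2) and (C3).

Moreover, $\wt q-q_{\bb_*}-\eps S(\cdot-Y)\to0$ in $W^{2,\infty}$.
Hence, for large $|k|$, $|\wt q|$ has negative second derivative on an interval of fixed length around each of the $n+1$ points, and is less than $1$ elsewhere.
Together with the equations just solved, this gives (C1).
The squared modulus of the new value of $\omega$ tends to
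\[
|e^{i\vartheta_*}\omega(\bb_*)+\eps|^2=|\omega(\bb_*)|^2+1,
\]
which gives (C4).
\end{proof}

Every real number differs from one of the masses in Lemma \ref{lem:base} by a multiple of $\pi$.
Applying Lemma \ref{lem:add} with $\eps=1$ and then with $\eps=-1$ adds two contacts and does not change the mass.
We have thus proved the following.

\begin{prop}\label{prop:conf}
For every $M\in\R$, there are configurations of mass $M$ with arbitrarily many contacts.
\end{prop}

\subsection{Construction of profiles}

\begin{prop}\label{prop:persist}
Let $\bb_*$ be a configuration of mass $M_*$ with $n\ge1$ contacts, and let $\eta>0$.
There exists $\delta>0$ with the following property.
Suppose that $p$ has the fixed parity, that
\[
m\ge\delta^{-1},\qquad m\le p\le(1+\delta)m,\qquad |M-M_*|\le\delta,
\]
and that $p=m$ or $M=0$.
Then there is a profile $Q$ of mass $M$ with $\|Q-q_{\bb_*}\|_{L^\infty}\le\eta$.
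\end{prop}

\begin{proof}
In this proof, $q_\bb$ and $\Theta$ are defined with the mass $M_*$.
The implicit constants depend only on $\bb_*$ and $M_*$.
We first choose a small number $r>0$ and then take $\delta$ small depending on $r$.
Note that $0\le1-\gamma\le\delta$.

Let $X$ be the space of real $C^2$-functions with finite norm
\[
\|h\|_X:=\sum_{j=0}^2\big\|\lr y^{\frac16}h^{(j)}\big\|_{L^\infty},
\]
and set
\[
\mathcal K:=\big\{(\bb,h)\in\R^{2n}\times X:\ |\bb-\bb_*|\le r,\ \|h\|_X\le r^2\big\}.
\]
For $(\bb,h)\in\mathcal K$, put $Q:=q_\bb+h$.
Then $\|Q-q_{\bb_*}\|_X\lesssim r$.
By (C1), there are $\kappa>0$ and disjoint compact intervals $I_j$, centered at the contacts of $\bb_*$, such that for all small $r$
\begin{equation}\label{shape}
\tfrac12\le\eps_jQ\le2,\quad \eps_jQ''\le-\kappa\quad\text{on }I_j,\qquad
|Q|\le1-\kappa\quad\text{outside }I:=\bigcup_jI_j .
\end{equation}
Since $Q'(y_j)=O(r)$, the function $Q$ has a unique critical point $\wt y_j$ in $I_j$.
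It depends continuously on $(\bb,h)$, and
\begin{equation}\label{height}
|\wt y_j-y_j|\lesssim r,\qquad H_j:=|Q(\wt y_j)|=\eps_jQ(y_j)+O(r^2).
\end{equation}
By \eqref{shape}, $|Q|\le H_je^{-c(y-\wt y_j)^2}$ on $I_j$ for some $c>0$.
Also, $|Q|^p\gtrsim H_j^p$ when $|y-\wt y_j|\le p^{-1/2}$.
Therefore,
\begin{equation}\label{laplace}
Z_j:=\int_{I_j}|Q|^pdy\sim p^{-\frac12}H_j^p,\qquad
\int_{I_j}|y-\wt y_j||Q|^pdy\lesssim p^{-\frac12}Z_j .
\end{equation}

The term $mQ^p$ is very sensitive to the height of $Q$.
We therefore normalize and recenter its peaks, and restore their true sizes and positions through $2n$ scalar equations.
Define
\[
\nu_j(y):=Z_j^{-1}\big(\mathbf 1_{I_j}|Q|^p\big)(y+\wt y_j-y_j),\qquad
\mu:=\sum_{j=1}^n\pi y_jB_j\nu_j-\sigma m\mathbf 1_{\R\setminus I}Q^p,
\]
and
\[
\wt\Theta(\bb,h):=\Big(\eps_j\Big(\frac{mZ_j}{\pi|y_jB_j|}\Big)^{\frac1p}-\eps_j,\ Q'(y_j)\Big)_{j=1}^n .
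\]
We claim that the map $(\bb,h)\mapsto(\bb^\sharp,h^\sharp)$ given by
\[
\bb^\sharp:=\bb-D\Theta(\bb_*)^{-1}\wt\Theta(\bb,h),\qquad h^\sharp:=\G(M,\mu)-q_\bb
\]
sends $\mathcal K$ into itself.

From \eqref{shape} and $|Q|\lesssim\lr y^{-1/6}$, we have
\[
m\int_{\R\setminus I}\lr y|Q|^pdy\lesssim m(1-\kappa)^{p-18}\lesssim m^{-\frac12}.
\]
With \eqref{laplace}, this implies $\|\mu\|\lesssim1$ and $\sup_{[0,1]}|\wh\mu-\wh{\mu_\bb}|\lesssim m^{-1/2}$.
By \eqref{qb},
\[
h^\sharp=(\G-\G_\infty)(M,\mu)+\G_\infty(M-M_*,\mu-\mu_\bb).
\]
For the first term, we take the geometric mean of \eqref{Gc} and the bound $\lr y^{-1/3}$ given by \eqref{Gb} and \eqref{Ginfb}.
For the second term, we use \eqref{Ginfb}.
We obtain $\|h^\sharp\|_X\lesssim\delta^{1/4}$, so that $\|h^\sharp\|_X\le r^2$ for small $\delta$.

Next, \eqref{laplace} and $m\le p$ give
\[
\Big(\frac{mZ_j}{\pi|y_jB_j|}\Big)^{\frac1p}=H_j+O\Big(\frac{\log p}p\Big).
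\]
For small $\delta$, it follows from \eqref{height} that
\[
\wt\Theta(\bb,h)=\Theta(\bb)+O(r^2)=D\Theta(\bb_*)(\bb-\bb_*)+O(r^2).
\]
Thus $|\bb^\sharp-\bb_*|\lesssim r^2$, and the claim follows when $r$ is small.

For fixed $m$ and $p$, the map $(\bb,h)\mapsto\mu$ is continuous into $L^1(\lr y\,dy)$.
By \eqref{Gb}, $h^\sharp$ then depends continuously on $(\bb,h)$.
The same estimate bounds $\lr y^{1/3}\dy^jh^\sharp$ for $j\le3$, so the image of $\mathcal K$ is precompact.
Schauder's theorem provides a fixed point.

At this fixed point, $Q=\G(M,\mu)$ and $\wt\Theta=0$.
Hence $\wt y_j=y_j$ and $\pi|y_jB_j|=mZ_j$.
On $I_j$, (C2) now yields
\[
\mu=\sgn(y_jB_j)\,m|Q|^p=-\sigma\eps_j^pm|Q|^p=-\sigma mQ^p .
\]
The same identity holds outside $I$ by definition.
Thus \eqref{fixed} holds, and $|Q|\lesssim\lr y^{-1/3}$ by \eqref{Gb}.
Finally, $\|Q-q_{\bb_*}\|_{L^\infty}\le\eta$ if $r$ is small.
\end{proof}

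\section{Approximate solutions}\label{S:approx}

In this section and the next, $m$ and $p$ are odd, and $Q$ and $W$ are as in Theorem \ref{thm:final}.
We set
\[
\Lc:=\dt+\frac im(-i\dx)^m,\qquad \Nc(u):=\Lc u-\sigma\dx(u^p),
\]
so that \eqref{eq} reads $\Nc(u)=0$.
For $x>0$, we write $z=x/t$ and $\xi=z^{1/(m-1)}$.
Then $\phi=t\varphi(z)$, where
\[
\varphi(z):=\beta^{-1}z^\beta,\qquad \beta:=\frac m{m-1}.
\]
We also have $\phi=\varphi(y)$ with $y=t^{-1/m}x$.

\subsection{Formal wave trains}

A \emph{term of order $k$ and index $\ell$} is a function
\[
t^{-k-\frac12}A(z)e^{i\ell\phi},
\]
where $k\ge0$ is an integer, $\ell$ is odd, and $A\in C^\infty((0,\infty))$.
Using $\dx\phi=\xi$ and $\dt\phi=-\xi^m/m$, we find that $\Lc$ multiplies $t^{-k-1/2}e^{i\ell\phi}$ by
\begin{equation}\label{Laction}
\frac im(\ell^m-\ell)\xi^mA+\frac1t\Big\{(\ell^{m-1}-1)\Big(z\partial_z+\frac12\Big)-k\Big\}A+\sum_{j=2}^mt^{-j}D_{\ell,j}A .
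\end{equation}
Here the $D_{\ell,j}$ are differential operators in $z$ with smooth coefficients on $(0,\infty)$.

\begin{lem}\label{lem:formal}
Let $A\in C^\infty((0,\infty))$ and $w^{(0)}:=2t^{-1/2}\Re\{A(z)e^{i\phi}\}$.
For $k\ge1$, there are unique real finite sums $w^{(k)}$ of terms of order $k$ such that, for every $J\ge0$, the function $w_J:=\sum_{k=0}^Jw^{(k)}$ has the following property:
\begin{equation}\label{order}
\begin{gathered}
\text{$\Nc(w_J)$ is a finite sum of terms of order at least $J+1$,}\\
\text{and those of index $\pm1$ have order at least $J+2$.}
\end{gathered}
\end{equation}
The amplitudes in $w^{(k)}$ depend locally on $A$ and vanish on any open set where $A$ vanishes.

If $A=cz^{-\theta}$ with $c\in\C$, then $w_J=t^{-\gamma/m}Q_J(y)$, where
\begin{equation}\label{QJ}
Q_J(y)=2\Re\big\{cy^{-\theta}e^{i\varphi(y)}\big\}+\sum_{k=1}^J\sum_\ell c_{k,\ell}\,y^{-\theta-k\beta}e^{i\ell\varphi(y)}
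\end{equation}
is a finite sum, and $\Pc Q_J-\sigma m(Q_J^p)'=O(y^{-J})$ for $y\ge1$.
\end{lem}

\begin{proof}
A product of $p$ terms of orders $k_1,\dots,k_p$ is a term of order $k_1+\dots+k_p+\frac{p-1}2$, and $\frac{p-1}2\ge2$.
Hence \eqref{order} for $J=0$ follows from \eqref{Laction}.

Suppose that \eqref{order} holds for $J$, and add a term of order $J+1$ with amplitude $\wt A$.
It changes the nonlinearity only at orders at least $J+3$.
If $|\ell|\ge3$, it changes the part of order $J+1$ of the residual by $\frac im(\ell^m-\ell)\xi^m\wt A$.
If $|\ell|=1$, it changes the residual first at order $J+2$, by $-(J+1)\wt A$.
Both coefficients are nonzero, so there is a unique choice of $w^{(J+1)}$ that gives \eqref{order} for $J+1$.
It is real because the residual is real.
Its amplitudes are polynomials, without constant term, in $A$, $\ol A$, and their derivatives.

The scaling \eqref{scaling} preserves $\phi$, the order and index of each term, and \eqref{order}.
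It also fixes $w^{(0)}$ when $A=cz^{-\theta}$.
By uniqueness, it then fixes each term of $w^{(k)}$, which means that the amplitudes are multiples of $z^{-\theta-k\beta}$.
By the same homogeneity, a term of order $k$ in $\Nc(w_J)$ has an amplitude proportional to $z^{-\theta-(k-1)\beta}$.
Setting $t=1$, we obtain the last assertion.
\end{proof}

\subsection{The far field of a profile}

Let $\zeta$ be smooth, with $\zeta=0$ for $y\le\frac12$ and $\zeta=1$ for $y\ge1$.
We define $Q_J$ by \eqref{QJ} with
\[
c:=\frac{e^{-i\pi/4}W_Q}{\sqrt{2\pi(m-1)}} .
\]

\begin{prop}\label{prop:far}
The profile $Q$ is smooth.
For any $j\ge0$ and $K>0$, we have
\begin{equation}\label{far}
|\dy^j(Q-\zeta Q_J)(y)|\lesssim\lr y^{-K},\qquad y\in\R,
\end{equation}
for all sufficiently large $J$.
In particular, $Q$ and its derivatives decay rapidly as $y\to-\infty$, and
\begin{equation}\label{Qder}
|\dy^jQ(y)|\lesssim\lr y^{-\theta+\frac j{m-1}} .
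\end{equation}
\end{prop}

\begin{proof}
Let $J\ge7$ and $d:=Q-\zeta Q_J$.
We first check the assumptions of Lemma \ref{lem:rapid} on $\wh d$.

The terms of $\zeta Q_J$ with $k\ge1$ are integrable together with their first derivatives.
Their Fourier transforms are therefore continuous and $O(\lr\xi^{-1})$.
The Fourier transform of $\zeta y^{-\theta}e^{i\varphi}$ is continuous on $\R$ and rapidly decaying as $\xi\to-\infty$, by repeated integration by parts.
For $\xi\to+\infty$, the phase $\varphi(y)-y\xi$ has a single critical point $y=\xi^{m-1}$.
Its value there is $-\xi^m/m$, and its second derivative is $\xi^{2-m}/(m-1)$.
By the stationary phase formula, the Fourier transform equals
\[
\sqrt{2\pi(m-1)}\,e^{i\pi/4}\,\xi^{\gamma-1}e^{-i\xi^m/m}\,(1+o(1)).
\]
Comparing with \eqref{WQ}, we see that $\wh d$ is continuous and $o(\xi^{\gamma-1})$.

The functions $Q$ and $\zeta Q_J$ and their first derivatives are $O(\lr y^{-1/3})$.
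Since $p\ge22$, \eqref{profile} and Lemma \ref{lem:formal} give
\[
|\Pc d|\lesssim\lr y^{-7}\big(|d|+|d'|\big)+\lr y^{-J}.
\]
By Lemma \ref{lem:rapid}, a bound $|d|+|d'|\lesssim\lr y^{-n}$ improves to the same bound with $\min(n+3,J-4)$ in place of $n$.
Starting from $n=0$, we reach $|d|\lesssim\lr y^{4-J}$.

As $m$ is odd, \eqref{profile} is an ordinary differential equation with polynomial coefficients.
It shows that $Q$ is smooth and that each derivative of $Q$ grows at most polynomially.
Hence $|\dy^{2j}d|\lesssim\lr y^{C_j}$, with an exponent $C_j$ independent of $J$.
Interpolation on unit intervals gives \eqref{far}, and \eqref{Qder} follows from \eqref{QJ}.
\end{proof}

\subsection{Removal of the tail}

From now on, $w_J$ denotes the formal solution with
\begin{equation}\label{A}
A(z):=\frac{e^{-i\pi/4}W(\xi)}{\sqrt{2\pi(m-1)}\,\xi^{(m-2)/2}} .
\end{equation}
There are $0<z_*<z^*$ such that $A=cz^{-\theta}$ for $z<3z_*$ and $A=0$ for $z>z^*$.

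\begin{prop}\label{prop:ua}
There exists a real function $\ua\in C^\infty([1,\infty);\mathcal S(\R))$ with the following properties.
\begin{enumerate}
\item[(a)] $\ua=\self$ for $x\le z_*t$, and $\ua=0$ for $x\ge z^*t$.
\item[(b)] For every $J$ and $z_0>0$, $\ua-w_J$ and its derivatives are $O(t^{-J-3/2})$ for $x\ge z_0t$.
\item[(c)] Every Schwartz seminorm of $E:=\Nc(\ua)$ is $O(t^{-\infty})$.
\item[(d)] $\|\dx^j\ua\|_{L^\infty}\lesssim1$ for $j\ge0$, and $\|\dx^j(\ua^{p-1})\|_{L^\infty}\lesssim t^{-1}$ for $j\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
When $z$ stays in a compact subset of $(0,\infty)$, all $(t,x)$-derivatives of a term of order $k$ are $O(t^{-k-1/2})$.
Let $\rho$ be smooth, with $\rho=0$ on $(-\infty,1]$ and $\rho=1$ on $[2,\infty)$.
If $T_k\to\infty$ fast enough, the Borel sum
\[
w:=w^{(0)}+\sum_{k\ge1}\rho(t/T_k)\,w^{(k)}
\]
has the following property on $z\ge z_*$: for every $J$, all derivatives of $w-w_J$ are $O(t^{-J-3/2})$.
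By \eqref{order}, $\Nc(w)$ and its derivatives are $O(t^{-\infty})$ in this region.
Moreover, $w=0$ for $z\ge z^*$.

For $z<3z_*$, locality gives $w_J=t^{-\gamma/m}Q_J(y)$.
When $z_0\le z\le2z_*$, we have $y\sim t^{(m-1)/m}$.
Proposition \ref{prop:far} therefore shows that $\self-w_J$ and its derivatives are $O(t^{-J-3/2})$ there, for every $J$.
In particular, $w-\self$ and its derivatives are $O(t^{-\infty})$ for $z_*\le z\le2z_*$.

Choose a smooth $\chi$ with $\chi=1$ for $z\le z_*$ and $\chi=0$ for $z\ge2z_*$, and set
\[
\ua:=\chi(z)\self+(1-\chi(z))w .
\]
Properties (a) and (b) are then clear.
Since $\Nc(\self)=0$, the error $E$ is supported in $z_*t\le x\le z^*t$, and (c) follows.

For $z\ge z_*$, (d) follows from (b).
For $|z|\le z_*$, put $\lambda:=t^{-1/m}\lr y^{1/(m-1)}\lesssim1$.
By \eqref{Qder},
\[
|\dx^j\self|\lesssim t^{-\frac\gamma m}\lr y^{-\theta}\lambda^j,\qquad
|\dx^j(\self^{p-1})|\lesssim t^{-\frac{m-1}m}\lr y^{-(p-1)\theta}\lambda\lesssim t^{-1}\quad(j\ge1).
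\]
For $z\le-z_*$, we use the rapid decay of $Q$.
\end{proof}

\section{Energy estimates}\label{S:energy}

We use the classical local theory obtained by the energy method \cite{Sau79,Kat83}.
Smooth data in $\bigcap_sH^s(\R)$ give a unique smooth solution of \eqref{eq}, which continues as long as its $H^2$-norm is bounded.
The solution remains in $\mathcal S(\R)$ if it starts there, by the weighted estimate below with truncated weights.
Since $p<2m-1$, the conservation laws and the Gagliardo-Nirenberg inequality bound the $H^{(m-1)/2}$-norm for either sign.
Thus Schwartz data give global Schwartz solutions.

\begin{prop}\label{prop:exact}
There exists a Schwartz solution $u$ of \eqref{eq} such that every Schwartz seminorm of $u(t)-\ua(t)$ is $O(t^{-\infty})$ as $t\to\infty$.
\end{prop}

\begin{proof}
For large $T$, let $u_T$ be the solution with $u_T(T)=\ua(T)$.
The difference $v:=u_T-\ua$ satisfies
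\[
\Lc v=\sigma\dx(Vv)-E,\qquad v(T)=0,\qquad V:=p\,\ua^{p-1}+\sum_{k=2}^p\binom pk\ua^{p-k}v^{k-1}.
\]
Let $[t_1,T]\subset[1,T]$ be an interval on which
\begin{equation}\label{boot}
\|v(t)\|_{H^2}\le t^{-1}.
\end{equation}
All constants below are independent of $t_1$ and $T$.

Let $s\ge2$ be an integer.
We differentiate the equation up to $s$ times and integrate by parts in the terms containing $\dx^{s+1}v$.
By Proposition \ref{prop:ua} (d), the first term of $V$ contributes
\[
C\|\dx(\ua^{p-1})\|_{W^{s,\infty}}\|v\|_{H^s}^2\lesssim t^{-1}\|v\|_{H^s}^2 .
\]
By the Gagliardo-Nirenberg inequality and \eqref{boot}, the other terms contribute
\[
C\|v\|_{W^{1,\infty}}\|v\|_{H^s}^2\lesssim t^{-1}\|v\|_{H^s}^2 .
\]
Gronwall's inequality and Proposition \ref{prop:ua} (c) then yield, for every $K$,
\begin{equation}\label{Hs}
\|v(t)\|_{H^s}\lesssim\int_t^T\Big(\frac{t'}t\Big)^{C_s}\|E(t')\|_{H^s}\,dt'\lesssim_{s,K}t^{-K}.
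\end{equation}
The case $s=K=2$ improves \eqref{boot} when $t$ is large.
By continuity, there is a time $T_0$, independent of $T$, such that \eqref{boot} and \eqref{Hs} hold on $[T_0,T]$.

Next, let $l\ge1$ be an integer and $Y:=\|\lr x^lv\|_{L^2}^2$.
We have $\|V\|_{L^\infty}\lesssim1$ and $\|\dx V\|_{L^\infty}\lesssim t^{-1}$.
Integration by parts gives
\[
|Y'|\lesssim t^{-1}Y+\sum_{j=0}^{(m-1)/2}\big\|\lr x^{l-\frac12}\dx^jv\big\|_{L^2}^2+Y^{\frac12}\|\lr x^lE\|_{L^2}.
\]
By interpolation on the dyadic intervals in $x$, the sum is bounded by
\[
CY^{1-\frac1{2l}}\|v\|_{H^{lm}}^{\frac1l}\lesssim t^{-1}Y+t^{2l-1}\|v\|_{H^{lm}}^2 .
\]
Hence $|Y'|\le Ct^{-1}Y+O(t^{-\infty})$ and $Y(T)=0$, so that $Y=O(t^{-\infty})$.

Combining this with \eqref{Hs}, we see that every Schwartz seminorm of $v(t)$ is $O(t^{-\infty})$ on $[T_0,T]$, uniformly in $T$.
The equation gives the same bounds for $\dt v$.
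By the Arzel\`a-Ascoli theorem, a sequence $u_{T}$ with $T\to\infty$ converges in $C([T_0,T'];\mathcal S(\R))$ for every $T'$.
The limit solves \eqref{eq}, satisfies the same bounds, and extends to all $t\in\R$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{thm:prof}]
Fix $\sigma$, the parity of $p$, and $M_*\in[-L,L]$.
By Proposition \ref{prop:conf}, there are $N$ configurations of mass $M_*$ with different positive numbers of contacts.
The associated functions $q_\bb$ are nonzero and distinct, since the contacts are exactly the points where $|q_\bb|=1$.
Proposition \ref{prop:persist}, with $\eta$ small, gives $N$ distinct nonzero profiles for all $M$ near $M_*$.
We cover $[-L,L]$ by finitely many such neighborhoods, and use $M_*=0$ for the case $p>m$.
As there are only four choices of sign and parity, we obtain $m_0$ and $\delta$.

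For any profile of mass $M$,
\[
\wh\self(t,\xi)=t^{\frac{1-\gamma}m}\wh Q(t^{\frac1m}\xi).
\]
This function is continuous in $t>0$, is bounded for bounded $t$, and tends to $M$ as $t\to0$.
By dominated convergence, $\self\in C([0,\infty);H^s)$ for $s<-\frac12$, with $\self(0)=M\delta_0$.
Finally, $p\gamma=m-1+\gamma$ gives
\[
\|\self(t)^p\|_{L^1}=t^{-1+\frac{2-\gamma}m}\|Q^p\|_{L^1},
\]
which is integrable at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:final}]
Let $u$ be given by Proposition \ref{prop:exact}.
The difference $u-\ua$ is $O(t^{-K}\lr x^{-K})$ for every $K$, so it suffices to prove the pointwise statements for $\ua$.

The statements in the decaying and self-similar regions follow from Propositions \ref{prop:far} and \ref{prop:ua} (a).
In the oscillatory region, the asserted leading term is $w^{(0)}$, by \eqref{A}.
For $z\le z_*$, the error is $O(t^{-\gamma/m}y^{-\theta-\beta})$ by \eqref{QJ} and \eqref{far}.
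For $z_*\le z\le z^*$, it is $O(t^{-3/2})$ by Proposition \ref{prop:ua} (b), and in this range $t^{-3/2}\lesssim t^{-\gamma/m}y^{-\theta-1}$.
For $z\ge z^*$, both $\ua$ and $w^{(0)}$ vanish.

For $z\ge z_*$, we have $|\ua|\lesssim t^{-1/2}$, and \eqref{Qder} gives
\[
|\self|\lesssim t^{-\frac\gamma m}y^{-\theta}=t^{-\frac12}z^{-\theta}.
\]
Since $\ua=\self$ for $z\le z_*$, we obtain \eqref{conv}.

It remains to compute the conserved mass.
Let $\psi\in C_c^\infty((-z_*,z_*))$ be equal to $1$ near the origin.
The integral of $(1-\psi(x/t))\ua$ over $x<0$ tends to zero by the rapid decay of $Q$.
Over $x>0$, we may replace $\ua$ by $w^{(0)}$ up to an error $O(t^{-1/2})$.
The resulting integral is $O(t^{-\infty})$, because $\phi=t\varphi(z)$ and $\varphi'>0$.
Finally,
\[
\int_\R\psi\Big(\frac xt\Big)\self(t,x)\,dx=\frac{t^{\frac{1-\gamma}m}}{2\pi}\int_\R\wh\psi(-\eta)\,\wh Q\big(t^{\frac1m-1}\eta\big)\,d\eta .
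\]
By \eqref{Flow} and the boundedness of $\wh Q$, we have $|\wh Q(\xi)-M|\lesssim|\xi|$.
Since $M=0$ whenever $\gamma<1$, the right-hand side tends to $M$.
Thus $\int u\,dx=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We apply Theorem \ref{thm:final} to the profiles given by Theorem \ref{thm:prof}.
This proves (i) and the existence statement in (ii).
Since $\gamma/m<\frac12$, \eqref{conv} implies that
\begin{equation}\label{limit}
u_\lambda(1,\cdot)=\lambda^\gamma u(\lambda^m,\lambda\,\cdot)\to Q\quad\text{uniformly as }\lambda\to\infty .
\end{equation}
In particular, $t^{\gamma/m}\|u(t)\|_{L^\infty}\to\|Q\|_{L^\infty}$.

Set $f(t):=\lp(-t)u(t)$.
By scaling,
\[
u_\lambda(1,\cdot)=\lp(1)\big[\lambda^\gamma f(\lambda^m,\lambda\,\cdot)\big].
\]
The dilations $g\mapsto\lambda^\gamma g(\lambda\,\cdot)$ are unitary on $\dot H^{\frac12-\gamma}(\R)$ and tend weakly to zero as $\lambda\to\infty$.
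If $f(t)$ converged in this space, then $u_\lambda(1,\cdot)$ would tend to zero in the sense of distributions.
This contradicts \eqref{limit}, because $Q\ne0$.

The kernel of $\lp(t)$ is $O(t^{-1/m})$; this is \eqref{Gb} with $\gamma=1$, $M=1$, and $\mu=0$.
Therefore, for large $t$,
\[
\|f(t)\|_{L^1}\gtrsim t^{\frac1m}\|u(t)\|_{L^\infty}\gtrsim t^{\frac{1-\gamma}m}. \qedhere
\]
\end{proof}

\end{document}
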